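\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pb}{\{\cdot,\cdot\}}
\newcommand{\proofbox}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf A Curved Bi-Darboux Theorem\\ and Smooth Kronecker Webs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a local normal form for smooth Poisson pencils of Kronecker type on
supermanifolds, for either Grassmann parity of the brackets and in any corank.
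We assume only that the Hamiltonian vector fields of the two brackets together
generate an involutive module. This is automatic for jointly non-degenerate
brackets. The normal form shows that such a pencil is locally determined by its
web, as conjectured by Gelfand and Zakharevich. In particular, germs of
triplectic manifolds correspond bijectively to germs of para-hypercomplex
manifolds, and the bi-Darboux Theorem of Batalin and Bering is the flat case. A
seven-dimensional example shows that the smooth conjecture is false without the
involutivity assumption.
\end{abstract}

\begin{quote}
MSC number(s): 53D17; 53A60; 58C50; 58J10; 35N10.
\end{quote}

\tableofcontents

\section{Introduction}

Two compatible Poisson brackets form a {\em Kronecker pencil} if all their
non-trivial complex linear combinations have the same constant rank. The Casimirs
of the pencil then define a local fibration $\cM\to\cN$. The symplectic leaves
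project to a one-parameter family of foliations of $\cN$, called the {\em web}. We
consider even brackets and antibrackets simultaneously.

For even brackets on ordinary manifolds, the web goes back to Gelfand and
Zakharevich \cite{gz}, who conjectured that it is a complete local invariant.
Zakharevich \cite{z} formulated the conjecture in every corank, for smooth as well
as analytic pencils, and proved it in the presence of a suitable anti-involution.
Turiel proved it for analytic pencils, and for smooth pencils that have corank one
or a flat web \cite[Theorem 3.2]{t1}. See \cite{p} for a survey. For curved webs in
corank at least two his proof needs the Cauchy--Kowalevski Theorem, and the smooth
case appears to have remained open.

Triplectic manifolds, whose odd version arises in $Sp(2)$-symmetric quantization
\cite{bm}, are Kronecker pencils of dimension $3n$ and corank $n$. They are
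described by two matrices $E$ and $F$. Building on Grigoriev and Semikhatov
\cite{gs}, Batalin and Bering \cite[Theorem 3.2]{bb} showed that bi-Darboux
coordinates exist exactly when $E$ factorizes, that is, when the Obata connection of
the para-hypercomplex base $\cN$ is flat. They remove $F$ by a bi-Poincar\'e Lemma
for constant coefficients and formal power series. In the curved case $F$ remains
among the data of their correspondence with para-hypercomplex geometry.

Our main result, Theorem~\ref{main}, removes $F$ in the $C^{\infty}$ category
without any flatness condition. It is not restricted to triplectic manifolds. It
applies to every Kronecker pencil whose two Hamiltonian distributions have an
involutive sum, and it proves the Gelfand--Zakharevich conjecture for all of them.
They include the jointly non-degenerate pencils of any corank and both of Turiel's
smooth cases. Theorem~\ref{counter} shows that the assumption cannot be dropped, so
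that the smooth conjecture is false in its general form.

The proof rests on a curved bi-Poincar\'e Lemma~\ref{bipoincare}, which we obtain by
integrating over the complex parameter $\lambda$ of the pencil. Several ingredients
come from earlier work. The reduction to a linear equation of second order follows
\cite{t1,bb}. The integral over $\lambda$ is a Penrose transform, as in the twistor
theory behind the potentials of Banos and Swann \cite{bs}. For non-degenerate
two-forms on an ordinary para-hypercomplex manifold, Lemma~\ref{bipoincare}
corresponds to the existence of local potentials stated by Ivanov, Tsanov and
Zamkovoy \cite{itz}; we do not use that result. The difficulty in the smooth
category is that the differential attached to $\lambda$ is elliptic for non-real
$\lambda$ at best, and degenerates along the real axis. The key observation is that it
satisfies H\"ormander's commutator condition \cite{h} with coefficients that remain
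smooth across that axis. The corresponding $L^{2}$ theory is due to H\"ormander, and
was extended to all form-degrees by Ji, Yao and Yu \cite{jyy}, who also discuss smooth
solvability. We prove the version that we need in full. The counterexample uses Lewy's
argument \cite{lewy}. Turiel \cite{t2} had earlier used Lewy-type non-solvability to
show that a different analytic theorem on pencils, the splitting of the symplectic
factor, fails in $C^{\infty}$.

Section~\ref{seckron} sets up the geometry, and Section~\ref{secthm} states the
results. Section~\ref{secclosed} derives the closedness conditions, and
Section~\ref{secproof} proves the main theorem. Section~\ref{secblocks} examines the
involutivity assumption and proves that the example is a counterexample.
Section~\ref{secpara} treats triplectic manifolds. The analysis is in
Appendices~\ref{appa} and~\ref{appb}.

\subsection{Conventions}

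All objects are $C^{\infty}$, and all statements concern germs at a point $x_{0}$ of
the underlying ordinary manifold. The prefix ``super'' is mostly omitted. Functions
and vector fields have definite Grassmann parity, commutators are graded, and ranks
count even and odd directions together. The {\em reduction} of an even vector field
is the vector field that it induces on the underlying manifold. The brackets have a
common parity $\eps\in\{0,1\}$, and
\[
\{f,g\}^{a}=-(-1)^{(\eps_{f}+\eps)(\eps_{g}+\eps)}\{g,f\}^{a},\qquad a\in\{1,2\}.
\]
Repeated upper and lower indices are summed.

\section{Kronecker Structure}
\label{seckron}

\subsection{Poisson Pencil}

Let $\pb^{1}$ and $\pb^{2}$ be compatible real Poisson brackets on $\cM$. Put
$\pb_{\lambda}:=\lambda_{a}\pb^{a}$ for $\lambda\in\C^{2}$. Let $\Delta^{a}$ be the
module generated by the Hamiltonian vector fields of $\pb^{a}$.

\begin{definition}
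The pencil is {\bf Kronecker} if, for every $\lambda\neq0$, the Hamiltonian vector
fields of $\pb_{\lambda}$ generate a subbundle of the complexified tangent bundle,
of rank independent of $\lambda$. It is {\bf jointly non-degenerate} if
$\Delta^{1}+\Delta^{2}$ contains all vector fields.
\end{definition}

Joint non-degeneracy is thus a pointwise condition: the kernels of the two Poisson
tensors intersect in zero.

From now on the pencil is Kronecker. Let $\omega_{\lambda}$ be the bilinear form that
$\pb_{\lambda}$ induces on $V:=T^{*}_{x_{0}}\cM\otimes\C$. Let $K_{\lambda}$ be its
kernel, and put $A:=\sum_{\lambda\neq0}K_{\lambda}$. These subspaces are graded, so
their left and right orthogonal complements agree. The next lemma is standard for
ordinary manifolds.

\begin{lemma}
\label{linalg}
The space $A$ is spanned by the $K_{\lambda}$ with $[\lambda]$ in any infinite subset
of $\CP$. For every $\lambda\neq0$, it is its own $\omega_{\lambda}$-orthogonal
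complement.
\end{lemma}

{\sc Proof}: The $K_{\lambda}$ form a holomorphic bundle over $\CP$. A linear
functional that vanishes on infinitely many fibers vanishes on all of them, which
proves the first claim.

If $[\lambda]\neq[\mu]$, then both $\omega_{\lambda}$ and $\omega_{\mu}$, and hence
the whole pencil, vanish on $K_{\lambda}\times K_{\mu}$. By the first claim, $A$ is
isotropic for the pencil. Moreover, the subspace
$\omega_{\lambda}(K_{\mu},\cdot)\subseteq V^{*}$ is the same for all
$[\lambda]\neq[\mu]$. By the first claim again, the orthogonal complement
$W\supseteq A$ of $A$ does not depend on $\lambda$. The orthogonal complement of $W$
is $A+K_{\lambda}=A$, so $\omega_{\lambda}$ is non-degenerate on $W/A$. Its
determinant is a homogeneous polynomial of degree $\dim W/A$ without zeros in
$\C^{2}\setminus\{0\}$. Hence $W=A$. \proofbox

\subsection{Casimirs}

\begin{definition}
Real functions $\xi^{I}$ are {\bf adapted Casimirs} if each is a Casimir of some
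non-zero real member of the pencil, if $\{\xi^{I},\xi^{J}\}^{a}=0$ for $a\in\{1,2\}$,
and if their differentials at $x_{0}$ form a basis of $A$.
\end{definition}

Adapted Casimirs exist. For real $\lambda$, the Frobenius Theorem shows that
$K_{\lambda}$ is spanned by differentials of Casimirs. By Lemma~\ref{linalg}, we can
therefore choose successively Casimirs $\xi^{I}$ with
\begin{equation}
\{\xi^{I},\cdot\}^{2}=t_{I}\{\xi^{I},\cdot\}^{1}\qquad\mbox{(no sum)},
\label{tI}
\end{equation}
with pairwise distinct $t_{I}\in\R$, whose differentials form a basis of $A$.
Casimirs of two non-proportional members are in involution for both brackets.

Fix any adapted Casimirs. They define a fibration $\cM\to\cN$, with fibers of
dimension $n:=\dim V/A$. Functions of the $\xi^{I}$ alone are called {\em basic}. By
Lemma~\ref{linalg}, the fields $\{\xi^{I},\cdot\}_{\lambda}$ generate the vertical
vector fields for every $\lambda\neq0$. Hence all Casimirs are basic, and the
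fibration does not depend on our choice.

\subsection{$E$ and $F$ Matrices}

Select $p_{1},\ldots,p_{n}$ among the $\xi^{I}$ so that the fields
$X_{k}:=\{p_{k},\cdot\}^{1}$ are independent at $x_{0}$. These fields commute.
Commuting independent vector fields are coordinate vector fields in a suitable chart
\cite[\S3.5]{dm}. So there are functions $q^{i}$, of parity
$\eps_{i}:=\eps(p_{i})+\eps$, with
\begin{equation}
\{q^{i},p_{j}\}^{1}=\delta^{i}_{j}.
\label{qp}
\end{equation}
Then $\{q^{i};\xi^{I}\}$ is a coordinate system on $\cM$.

\begin{lemma}
\label{basic}
The functions $E^{aiI}:=\{q^{i},\xi^{I}\}^{a}$ and $F^{aij}:=\{q^{i},q^{j}\}^{a}$ are
basic.
\end{lemma}

{\sc Proof}: The function $p_{k}$ is a Casimir of some member of the pencil, but not
of $\pb^{1}$. Hence $\{p_{k},\cdot\}^{2}=tX_{k}$ for a constant $t$. By the Jacobi
identity, $(\lambda_{1}+t\lambda_{2})X_{k}$ is a derivation of $\pb_{\lambda}$. It
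follows that $X_{k}$ is a derivation of both brackets. It maps each coordinate to a
constant, so it annihilates the brackets of the coordinates. \proofbox

\subsection{The Web}

By Lemma~\ref{basic}, we have vector fields on $\cN$,
\[
e^{ai}:=E^{aiI}\frac{\partial}{\partial\xi^{I}},\qquad
e^{i}_{\lambda}:=\lambda_{a}e^{ai}.
\]
For every $\lambda\in\C^{2}\setminus\{0\}$, the $e^{i}_{\lambda}$ are linearly
independent by Lemma~\ref{linalg}. Since basic functions are in involution, the
Jacobi identity gives
\begin{equation}
[e^{i}_{\lambda},e^{j}_{\lambda}]=0.
\label{commute}
\end{equation}
For real $\lambda\neq0$, they span a foliation $\cF_{\lambda}$ of $\cN$. Its first
integrals are exactly the Casimirs of $\pb_{\lambda}$. The family $\{\cF_{\lambda}\}$
is the {\bf web}. An isomorphism of webs is a diffeomorphism that maps
$\cF_{\lambda}$ to $\cF'_{\lambda}$ for each real $\lambda\neq0$.

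The module $\Delta^{1}+\Delta^{2}$ is generated by the $\partial/\partial q^{i}$ and
the $e^{ai}$. It is therefore {\em involutive}, that is, closed under commutators, if
and only if
\begin{equation}
[e^{1i},e^{2j}]\ \in\ \sum_{a,k}C^{\infty}(\cN)\,e^{ak}\qquad\mbox{for all }i,j.
\label{invol}
\end{equation}
This is a condition on the web alone. It does not require $\Delta^{1}+\Delta^{2}$ to
have constant rank.

\section{Curved Bi-Darboux Theorem}
\label{secthm}

\begin{theorem}[Curved bi-Darboux Theorem]
\label{main}
Let a smooth supermanifold carry a Kronecker pencil of either parity. Suppose that
$\Delta^{1}+\Delta^{2}$ is involutive, as is the case for a jointly non-degenerate
pencil.
\begin{enumerate}
\item
Any adapted Casimirs can be completed to local coordinates $\{q^{i};\xi^{I}\}$ that
satisfy (\ref{qp}) and
\begin{equation}
\{q^{i},q^{j}\}^{a}=0,\qquad \{\xi^{I},\xi^{J}\}^{a}=0,\qquad
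\{q^{i},\xi^{I}\}^{a}=E^{aiI}(\xi),\qquad a\in\{1,2\}.
\label{normal}
\end{equation}
\item
Another Kronecker pencil of the same parity is locally isomorphic to the given one if
and only if their webs are locally isomorphic. Every local isomorphism of the webs
lifts to one of the pencils.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{secproof}. For triplectic manifolds we obtain the
following in Section~\ref{secpara}.

\begin{theorem}
\label{triplectic}
Let $\cM$ be a smooth triplectic manifold of either parity, with Casimir coordinates
$p_{i}$ for $\pb^{2}$ and $c_{j}$ for $\pb^{1}$. There are local coordinates
$\{q^{i};p_{i};c_{j}\}$ whose only non-zero brackets are, up to symmetry,
\begin{equation}
\{q^{i},p_{j}\}^{1}=\delta^{i}_{j},\qquad \{q^{i},c_{j}\}^{2}=E^{i}{}_{j}(p,c).
\label{trinormal}
\end{equation}
For each parity, $\cM\mapsto\cN$ is a bijection between isomorphism classes of germs
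of triplectic manifolds and of para-hypercomplex manifolds.
\end{theorem}

{\em A 7-dimensional example}. On $\R^{7}$, with coordinates
$\{q^{1},q^{2};x_{1},x_{2},y_{1},y_{2},t\}$, put
\[
e^{1j}=\frac{\partial}{\partial x_{j}}+2y_{j}\frac{\partial}{\partial t},\qquad
e^{2j}=\frac{\partial}{\partial y_{j}}-2x_{j}\frac{\partial}{\partial t}.
\]
For a smooth real function $f(t)$, define two even brackets by the bivectors
\begin{equation}
\sum_{j}\frac{\partial}{\partial q^{j}}\wedge e^{1j},\qquad\qquad
\sum_{j}\frac{\partial}{\partial q^{j}}\wedge e^{2j}
+f(t)\,\frac{\partial}{\partial q^{1}}\wedge\frac{\partial}{\partial q^{2}}.
\label{example}
\end{equation}
We have $[e^{1}_{\lambda},e^{2}_{\lambda}]=0$, and there are only two $q$ variables,
so the Jacobi identity holds for every $\lambda$. The rank is $4$ for every complex
$\lambda\neq0$. Thus (\ref{example}) is a Kronecker pencil, and its web does not
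depend on $f$. Condition (\ref{invol}) fails, because
$[e^{11},e^{21}]=-4\,\partial/\partial t$.

\begin{theorem}
\label{counter}
If $f$ is not real-analytic at $t=0$, then the pencil (\ref{example}) has no
coordinates (\ref{normal}) near the origin. In particular, $f=0$ and
$f=e^{-1/t^{2}}$ give pencils with the same web and the same Taylor series at the
origin, whose germs there are not isomorphic.
\end{theorem}

\section{Closedness Conditions and Bi-Poincar\'e Lemma}
\label{secclosed}

As in \cite[Section 4]{bb}, adjoin variables $\eta_{i}$ of parity $\eps_{i}+\eps+1$,
which are Casimirs of both brackets. A {\em form of degree $k$} is a homogeneous
polynomial of degree $k$ in the $\eta_{i}$ with basic coefficients. Put
\[
Q:=\eta_{i}q^{i},\qquad d^{a}:=\{Q,\cdot\}^{a},\qquad
\beta^{a}:=\tfrac12\{Q,Q\}^{a}.
\]
On forms, $d^{a}=\eta_{i}e^{ai}$. The $\beta^{a}$ are two-forms by Lemma~\ref{basic}.
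The graded symmetry of $F^{aij}$ matches that of $\eta_{i}\eta_{j}$, so $\beta^{a}=0$
if and only if all $F^{aij}=0$.

Equation (\ref{commute}) says that $(\lambda_{a}d^{a})^{2}=0$ on forms. The Jacobi
identity $\{Q,\{Q,Q\}_{\lambda}\}_{\lambda}=0$ says that
\begin{equation}
d^{1}\beta^{1}=0,\qquad d^{1}\beta^{2}+d^{2}\beta^{1}=0,\qquad d^{2}\beta^{2}=0.
\label{closed}
\end{equation}
A shift $q^{i}\to q^{i}-b^{i}(\xi)$ preserves (\ref{qp}) and the $E^{aiI}$. With
$b:=\eta_{i}b^{i}$, it acts as
\begin{equation}
\beta^{a}\ \longrightarrow\ \beta^{a}-d^{a}b.
\label{shift}
\end{equation}

\begin{lemma}[Curved bi-Poincar\'e Lemma]
\label{bipoincare}
Assume (\ref{invol}). Locally, the following hold.
\begin{enumerate}
\item A $d^{1}$-closed form of positive degree is $d^{1}$-exact.
\item If $\omega$ has degree $k\geq2$ and $d^{1}\omega=d^{2}\omega=0$, then
$\omega=d^{2}d^{1}B$ for a smooth form $B$ of degree $k-2$.
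\end{enumerate}
\end{lemma}

This is proved in Appendix~\ref{appa}. The $d^{a}$ are real and odd. Hence the
primitives of a real form of definite parity can be taken real and of the appropriate
parity.

\section{Proof of Curved Bi-Darboux Theorem}
\label{secproof}

\subsection{Normal Form}

By (\ref{closed}) and the first part of Lemma~\ref{bipoincare}, $\beta^{1}=d^{1}b$
for some one-form $b$. After the shift (\ref{shift}) we have $\beta^{1}=0$. Now
(\ref{closed}) gives $d^{1}\beta^{2}=d^{2}\beta^{2}=0$, so $\beta^{2}=d^{2}d^{1}B$ for
a basic function $B$. A second shift, with $b=d^{1}B$, preserves $\beta^{1}=0$ and
makes $\beta^{2}=0$. This proves (\ref{normal}). After a constant shift, we may also
assume that the $q^{i}$ vanish at $x_{0}$.

\subsection{Classification}

An isomorphism of pencils preserves Casimirs, so it induces an isomorphism of webs.
Conversely, let $\phi:\cN\to\cN'$ be an isomorphism of webs. Both pencils then satisfy
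(\ref{invol}).

Choose adapted Casimirs $\xi'^{I}$ on $\cM'$ that satisfy (\ref{tI}). The functions
$\xi^{I}:=\phi^{*}\xi'^{I}$ are adapted Casimirs on $\cM$, with the same constants
$t_{I}$. The condition on the subset $\{p_{k}\}$ is that the $dp_{k}$ restrict to a
coframe of $\cF_{(1,0)}$. We can thus select the same subset on both sides.

By (\ref{qp}), the $e^{1i}$ are the frame of $\cF_{(1,0)}$ dual to this coframe. By
(\ref{tI}), $E^{2iI}=t_{I}E^{1iI}$. So the $E^{aiI}$ are the same functions of the
coordinates on both sides. Identifying the two coordinate systems (\ref{normal}) gives
an isomorphism of pencils that covers $\phi$. \proofbox

\section{Block Sizes and the Involutivity Condition}
\label{secblocks}

In this section $\cM$ is an ordinary manifold and the brackets are even. By
Kronecker's classification of matrix pencils, the structure at each point is a direct
sum of blocks of odd sizes $2k+1$, $k\geq0$; see \cite[Section 1]{t1}. In suitable
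bases, such a block contributes $k$ of the indices $i$ and $k+1$ basis vectors
$v_{1},\ldots,v_{k+1}$ of the tangent space of $\cN$, with
\[
e^{1i}=v_{i},\qquad e^{2i}=v_{i+1},\qquad 1\leq i\leq k.
\]
The number of blocks is the corank of the pencil.

\subsection{Cases Where Involutivity Is Automatic}

\begin{proposition}
\label{auto}
Condition (\ref{invol}) holds near $x_{0}$ in each of the following cases.
\begin{enumerate}
\item There is no block of size $1$ at $x_{0}$.
\item Near $x_{0}$, the number of blocks of size $1$ is constant and there is no block
of size $3$.
\item The corank is one, or the web is flat.
\end{enumerate}
\end{proposition}

{\sc Proof}: The number of blocks of size $1$ is the codimension of the span
$\mathcal{D}$ of all $e^{ai}$. In the first case $\mathcal{D}=T\cN$.

In the second case $\mathcal{D}$ is a subbundle. Write $e^{a}(u):=u_{i}e^{ai}$ for
$u\in C^{\infty}(\cN,\R^{n})$. By (\ref{commute}), $[e^{a}(u),e^{a}(v)]$ lies in
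$\mathcal{D}$ for each $a$, and
\[
g(u,v):=[e^{1}(u),e^{2}(v)]\bmod\mathcal{D}
\]
is a symmetric tensor. The solutions $(u,v)$ of $e^{1}(u)=e^{2}(v)$ form a vector
bundle. For a section of it and any $w$, we have
\[
g(u,w)=[e^{2}(v),e^{2}(w)]=0,\qquad g(w,v)=[e^{1}(w),e^{1}(u)]=0\pmod{\mathcal{D}}.
\]
In a block with $k\geq2$, the relations $e^{1,i+1}=e^{2i}$, $1\leq i<k$, involve every
index of the block. Hence these $u$ and $v$ span $\R^{n}$, and $g=0$.

In corank one there is a single block, so either $n=0$ or the first case applies. For
a flat web, $\mathcal{D}$ is constant in suitable coordinates. \proofbox

\subsection{Proof of Theorem~\ref{counter}}

Suppose that coordinates $\{\tilde q^{i};\xi^{I}\}$ as in (\ref{normal}) exist, with
$\tilde q^{i}(0)=0$. The fibration is canonical, so the zero set of the $\tilde q^{i}$
is a graph $q^{i}=b^{i}(x,y,t)$. Its ideal is closed under both brackets. Therefore
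the basic functions $\{q^{1}-b^{1},q^{2}-b^{2}\}^{a}$ vanish:
\begin{equation}
e^{11}b^{2}-e^{12}b^{1}=0,\qquad e^{21}b^{2}-e^{22}b^{1}=f.
\label{lewy1}
\end{equation}
Put $z_{j}=x_{j}+\ii y_{j}$ and $(u_{1},u_{2})=(b^{2},-b^{1})$. Then (\ref{lewy1})
becomes
\[
\sum_{j=1}^{2}\Big(2\frac{\partial}{\partial\bar z_{j}}
-2\ii z_{j}\frac{\partial}{\partial t}\Big)u_{j}=\ii f(t).
\]
We now follow Lewy \cite{lewy}. For small $s>0$, the divergence theorem gives
\[
U(s,t):=\int_{|z|^{2}<s}2\sum_{j}\frac{\partial u_{j}}{\partial\bar z_{j}}\,dV
=\frac{1}{\sqrt s}\int_{|z|^{2}=s}\sum_{j}z_{j}u_{j}\,dS.
\]
The sphere $|z|^{2}=s$ has area $2\pi^{2}s^{3/2}$, so
\[
\partial_{s}U=\frac{1}{2\sqrt s}\int_{|z|^{2}=s}
\Big(\ii f+2\ii\sum_{j}z_{j}\partial_{t}u_{j}\Big)dS
=\ii\pi^{2}sf+\ii\,\partial_{t}U.
\]
Choose a real function $g(t)$ with $g''=f$. Then $U+\pi^{2}(sg'-\ii g)$ is annihilated
by $\partial_{t}+\ii\partial_{s}$, so it is holomorphic in $t+\ii s$ for $s>0$. It
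extends continuously to $s=0$, with purely imaginary values $-\ii\pi^{2}g(t)$. By
Schwarz reflection, $g$ is real-analytic near $0$, and so is $f$.

Finally, the pencil with $f=0$ does have coordinates (\ref{normal}), which proves the
last claim. \proofbox

The example has block sizes $3,3,1$. If we multiply it by any constant Kronecker
pencil, the argument still gives (\ref{lewy1}), with additional parameters. So, among
pencils with a constant list of block sizes, the smooth conjecture is true whenever
the sizes $1$ and $3$ do not both occur. It is false for every list that contains $1$
at least once and $3$ at least twice. For lists that contain $1$ and exactly one $3$,
our results apply only when (\ref{invol}) holds.

\section{Para-Hypercomplex Structure}
\label{secpara}

A triplectic manifold has dimension $3n$ and two compatible brackets of rank $2n$,
whose Casimirs $p_{i}$, $c_{j}$ are functionally independent and mutually in involution
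\cite[Section 2]{bb}. In any coordinates $\{q^{i};p_{i};c_{j}\}$, the matrices
$\{q^{i},p_{j}\}^{1}$ and $\{q^{i},c_{j}\}^{2}$ are then invertible. A
para-hypercomplex structure is a pair $(\Sigma,P)$ of anticommuting even involutions
of the tangent bundle with vanishing Nijenhuis tensors.

{\sc Proof of Theorem~\ref{triplectic}}: For every $\lambda\neq0$, the $n\times2n$
matrix of brackets $\pb_{\lambda}$ between $q$ and $(p,c)$ has rank $n$. Hence the
pencil is Kronecker, and $(p,c)$ are adapted Casimirs. It is also jointly
non-degenerate. The first part of Theorem~\ref{main} gives (\ref{trinormal}).

The para-hypercomplex structure of \cite[Section 8]{bb} on $\cN$ is
\[
\Sigma e^{1i}=e^{1i},\qquad \Sigma e^{2i}=-e^{2i},\qquad
Pe^{1i}=e^{2i},\qquad Pe^{2i}=e^{1i}.
\]
The eigenbundles of $\Sigma$ are $\cF_{(1,0)}$ and $\cF_{(0,1)}$, and those of $P$ are
$\cF_{(1,\pm1)}$. Conversely,
$\cF_{\lambda}=(\lambda_{1}+\lambda_{2}P)\ker(\Sigma-1)$. Thus $(\Sigma,P)$ and the
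web determine each other. By the second part of Theorem~\ref{main}, the map
$\cM\mapsto\cN$ is injective on isomorphism classes.

Given $(\Sigma,P)$, choose coordinates $(p,c)$ that diagonalize $\Sigma$. Put
$e^{1i}=\partial/\partial p_{i}$ and
$e^{2i}=Pe^{1i}=E^{i}{}_{j}\,\partial/\partial c_{j}$. The Nijenhuis condition for $P$
gives
\[
[e^{2i},e^{2j}]=P\big([e^{1i},e^{2j}]+[e^{2i},e^{1j}]\big).
\]
The two sides lie in opposite eigenbundles of $\Sigma$, so both vanish. This is
(\ref{commute}), which is the Jacobi identity for the pencil (\ref{trinormal}). Hence
the map is surjective. \proofbox

The theorem of Batalin and Bering is the case $E=E'(p)E''(c)$. The $E$ matrix can then
be made the unit matrix by reparametrizing $p$ and $c$ separately
\cite[Section 6.1]{bb}. For these new Casimirs, (\ref{trinormal}) are bi-Darboux
coordinates. They are smooth functions, not only formal series.

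\appendix

\section{Curved Bi-Poincar\'e Lemma}
\label{appa}

\subsection{Poincar\'e Lemma for Complex Vector Fields}

We use the following lemma, which is proved in Appendix~\ref{appb}. Forms are now
complex-valued.

\begin{lemma}
\label{poincare}
Let $Z^{1},\ldots,Z^{n}$ be commuting complex vector fields on a supermanifold,
linearly independent at $x_{0}$. Suppose that the reductions $L_{1},\ldots,L_{r}$ of
the even ones satisfy
\begin{equation}
[L_{j},\bar L_{k}]=\sum_{l}\big(a^{l}_{jk}L_{l}+b^{l}_{jk}\bar L_{l}\big)
\label{hormander}
\end{equation}
with smooth coefficients. Let $\eta_{i}$ have parity opposite to that of $Z^{i}$, and
put $D=\eta_{i}Z^{i}$. Then every $D$-closed smooth germ of positive degree is $D$ of
a smooth germ.
\end{lemma}

For the real fields $Z^{i}=e^{1i}$, condition (\ref{hormander}) is trivial. This gives
the first part of Lemma~\ref{bipoincare}.

\subsection{Complex Parameter}

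In the rest of this appendix $\lambda$ is an affine coordinate on $\CP$, and
$\mu=1/\lambda$. On $\cN\times\C$, consider $Z^{i}=e^{1i}+\lambda e^{2i}$. These fields
commute and are linearly independent.

Let $X_{j}$ and $Y_{j}$ be the reductions of the even fields $e^{1j}$ and $e^{2j}$, so
that $L_{j}=X_{j}+\lambda Y_{j}$. By (\ref{commute}),
\[
[L_{j},\bar L_{k}]=(\bar\lambda-\lambda)[X_{j},Y_{k}].
\]
By (\ref{invol}), $[X_{j},Y_{k}]$ is a smooth combination of the $X_{l}$ and $Y_{l}$.
The odd $e^{al}$ have odd coefficients there, so they disappear on reduction. Finally,
\[
(\bar\lambda-\lambda)X_{l}=\bar\lambda L_{l}-\lambda\bar L_{l},\qquad
(\bar\lambda-\lambda)Y_{l}=\bar L_{l}-L_{l}.
\]
Hence (\ref{hormander}) holds on $\cN\times\C$ with smooth coefficients, also at real
$\lambda$. The same argument applies to $\mu e^{1i}+e^{2i}$ near $\mu=0$.

Now consider smooth families of forms on $\cN$, parametrized by $\CP$, with values in
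a smooth complex line bundle over $\CP$. The operators $d^{1}+\lambda d^{2}$ and
$\mu d^{1}+d^{2}$ patch to one operator on such families, which twists the line bundle
by $\mathcal{O}(1)$. By Lemma~\ref{poincare}, a closed family of positive degree has a
smooth primitive near each point of $\{x_{0}\}\times\CP$. The operator commutes with
multiplication by functions on $\CP$. A finite partition of unity on $\CP$ therefore
yields a primitive on $\mathcal{U}\times\CP$, for some neighborhood $\mathcal{U}$ of
$x_{0}$ in $\cN$.

\subsection{Proof of Bi-Poincar\'e Lemma~\ref{bipoincare}}

Let $d^{1}\omega=d^{2}\omega=0$, with $\omega$ of degree $k\geq2$. As a constant
family, $\omega$ is closed. Its primitive consists of families $\gamma(\lambda)$ and
$\tilde\gamma(\mu)$, both smooth on $\C$, with
\[
(d^{1}+\lambda d^{2})\gamma=\omega,\qquad (\mu d^{1}+d^{2})\tilde\gamma=\omega,\qquad
\gamma(\lambda)=\lambda^{-1}\tilde\gamma(1/\lambda).
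\]
In particular, $d^{2}\tilde\gamma(0)=\omega$. Differentiating with respect to
$\bar\lambda$ and $\bar\mu$ shows that $\partial_{\bar\lambda}\gamma$ and
$\partial_{\bar\mu}\tilde\gamma$ form a closed family. It has degree $k-1\geq1$. So,
after shrinking $\mathcal{U}$, there are smooth families $h$ and $\tilde h$ with
\[
(d^{1}+\lambda d^{2})h=\partial_{\bar\lambda}\gamma,\qquad
(\mu d^{1}+d^{2})\tilde h=\partial_{\bar\mu}\tilde\gamma,\qquad
h(\lambda)=-|\lambda|^{-4}\,\tilde h(1/\lambda).
\]
By the last relation, the area integral $B:=\pi^{-1}\int_{\C}h\,dA$ converges with all
its derivatives along $\cN$. Since $(d^{2})^{2}=0$, we have
$d^{2}d^{1}h=\partial_{\bar\lambda}d^{2}\gamma$. Stokes' Theorem gives
\[
d^{2}d^{1}B=\lim_{R\to\infty}\frac{1}{2\pi\ii}\oint_{|\lambda|=R}
d^{2}\tilde\gamma(1/\lambda)\,\frac{d\lambda}{\lambda}=d^{2}\tilde\gamma(0)=\omega.
\]
\proofbox

\section{Proof of Poincar\'e Lemma~\ref{poincare}}
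\label{appb}

We reduce Lemma~\ref{poincare} to the following statement without odd coordinates.

\begin{proposition}
\label{analytic}
Let $L_{1},\ldots,L_{r}$ be complex vector fields near $0\in\R^{m}$ that are linearly
independent at $0$ and satisfy (\ref{hormander}). Let $W$ be a finite-dimensional
complex vector space. On functions with values in $\bigwedge\C^{r}\otimes W$, consider
\[
D=\sum_{j}\eta_{j}L_{j}+M,
\]
where the $\eta_{j}$ are the exterior generators, and $M$ is a smooth matrix that
raises the degree by one. If $D^{2}=0$, then every $D$-closed smooth germ of positive
degree is $D$ of a smooth germ.
\end{proposition}

\subsection{Removing the Odd Directions}

Let $\Omega$ be the algebra of germs of forms in Lemma~\ref{poincare}. Select
coordinates $w_{1},\ldots,w_{n}$, of the same parities as the $Z^{i}$, such that the
matrix $Z^{i}w_{j}$ is invertible. The closed one-forms $Dw_{j}$ also generate $\Omega$
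freely over the functions. Taking them as the new $\eta_{j}$, we again have
$D=\eta_{i}Z^{i}$, with a new frame that satisfies $Z^{i}w_{j}=\delta^{i}_{j}$. The new
frame commutes because $D^{2}=0$. The $L_{j}$ change by an invertible matrix, so
(\ref{hormander}) persists.

Write $\Theta^{\alpha}$, $\theta_{\alpha}$ and $y_{\alpha}=D\theta_{\alpha}$ for the
odd $Z^{i}$ and the corresponding $w_{i}$ and $\eta_{i}$. The odd derivation
$\kappa=\theta_{\alpha}\,\partial/\partial y_{\alpha}$ satisfies
\[
N:=[D,\kappa]=y_{\alpha}\frac{\partial}{\partial y_{\alpha}}
+\theta_{\alpha}\Theta^{\alpha}.
\]
The individual terms $\theta_{\alpha}\Theta^{\alpha}$ are commuting idempotents. Hence
$N$ is diagonalizable, with non-negative integer eigenvalues. The projection onto
$\ker N$ sets $y=0$ and applies $\prod_{\alpha}(1-\theta_{\alpha}\Theta^{\alpha})$. Its
kernel, the sum of the non-zero eigenspaces, is the ideal $\mathcal{I}$ generated by
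the $\theta_{\alpha}$ and $y_{\alpha}$. Since $N$ commutes with $D$ and $\kappa$, the
operator $\kappa N^{-1}$ is a contracting homotopy of $\mathcal{I}$. It thus suffices
to treat $\Omega/\mathcal{I}$.

On $\Omega/\mathcal{I}$ only the even $Z^{i}$ remain. They preserve the powers of the
ideal generated by the remaining odd coordinates. This is a finite filtration, and on
each successive quotient $D$ has the form in Proposition~\ref{analytic}. The long exact
cohomology sequences now give Lemma~\ref{poincare}.

\subsection{Weighted Estimate}

We turn to Proposition~\ref{analytic}, and begin with H\"ormander's method \cite{h}.
Put $\varphi=|x|^{2}$ and $U_{R}=\{|x|<R\}$. Fix a Hermitian product on $W$, and let
$\iota_{j}$ be the pointwise adjoint of multiplication by $\eta_{j}$. For a smooth real
weight $\Phi$ on $U_{R}$, let $\|u\|^{2}=\int|u|^{2}e^{-\Phi}$. A star denotes the
formal adjoint for this norm. Constants $C$ do not depend on $\Phi$, or on
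$R\leq R_{0}$.

We have $L_{k}^{*}=-\bar L_{k}+\bar L_{k}\Phi+c_{k}$, with $c_{k}$ independent of
$\Phi$. By (\ref{hormander}),
\[
[L_{j},L_{k}^{*}]=H_{jk}(\Phi)+\sum_{l}\big(b^{l}_{jk}L_{l}^{*}-a^{l}_{jk}L_{l}\big)
+c_{jk},\qquad
H_{jk}(\Phi):=L_{j}\bar L_{k}\Phi-\sum_{l}b^{l}_{jk}\bar L_{l}\Phi,
\]
with $c_{jk}$ independent of $\Phi$. For $D_{0}=\sum_{j}\eta_{j}L_{j}$ and a smooth
compactly supported $u$, the relations $\iota_{k}\eta_{j}+\eta_{j}\iota_{k}=\delta_{jk}$
give
\[
\|D_{0}u\|^{2}+\|D_{0}^{*}u\|^{2}=\sum_{j}\|L_{j}u\|^{2}
+\sum_{j,k}\big([L_{j},L_{k}^{*}]\,\iota_{k}u,\,\iota_{j}u\big).
\]
Move each $L_{l}^{*}$ to the second slot. The terms without $H_{jk}$ in the last sum
are then bounded by $\frac12\sum_{j}\|L_{j}u\|^{2}+C\|u\|^{2}$. As $M$ is bounded,
\begin{equation}
\mathrm{Re}\int\sum_{j,k}H_{jk}(\Phi)\langle\iota_{k}u,\iota_{j}u\rangle e^{-\Phi}
\ \leq\ 2\|Du\|^{2}+2\|D^{*}u\|^{2}+C\|u\|^{2}.
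\label{bochner}
\end{equation}

At the origin, $H_{jk}(\varphi)$ is twice the Gram matrix of the $L_{j}$. Its Hermitian
part is therefore uniformly positive on $U_{R_{0}}$ if $R_{0}$ is small. Let
$\Phi=G(\varphi)$, with $G'\geq\tau>0$ and $G''\geq0$. Then
\[
H_{jk}(\Phi)=G'H_{jk}(\varphi)+G''(L_{j}\varphi)\overline{(L_{k}\varphi)},
\]
and the last matrix is positive semi-definite. In positive degree,
$\sum_{j}|\iota_{j}u|^{2}\geq|u|^{2}$. So (\ref{bochner}) yields constants $\tau_{0}>0$
and $C_{0}$ such that, in positive degree and for $\tau\geq\tau_{0}$,
\begin{equation}
\int G'(\varphi)|u|^{2}e^{-\Phi}\ \leq\ C_{0}\big(\|Du\|^{2}+\|D^{*}u\|^{2}\big).
\label{apriori}
\end{equation}

\subsection{$L^{2}$ Solutions}

Write $\|u\|_{\tau,R}^{2}=\int_{U_{R}}|u|^{2}e^{-\tau\varphi}$.

\begin{lemma}
\label{l2}
Let $0<R'<R\leq R_{0}$ and $\tau\geq\tau_{0}$. If $f\in L^{2}(U_{R})$ is $D$-closed and
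of positive degree, then there is $v$ with $Dv=f$ on $U_{R}$ and
$\|v\|_{\tau,R'}\leq2(C_{0}/\tau)^{1/2}\|f\|_{\tau,R}$.
\end{lemma}

{\sc Proof}: Choose a smooth convex $G$ on $[0,R^{2})$, with $G(s)=\tau s$ for
$s\leq R'^{2}$ and $(R^{2}-s)^{2}G'(s)\to\infty$ as $s\to R^{2}$. We claim that
\begin{equation}
\tau\|u\|^{2}\ \leq\ 4C_{0}\big(\|Du\|^{2}+\|D^{*}u\|^{2}\big)
\label{maximal}
\end{equation}
whenever $u$ has positive degree and $u$, $Du$, $D^{*}u$ have finite norm. Derivatives
are taken in the sense of distributions.

By Friedrichs' Lemma, (\ref{apriori}) holds for such $u$ with compact support. In
general, put
\[
\chi=R^{2}-\varphi,\qquad \zeta=\min(1,\chi/\delta),\qquad
\psi_{\ell}=\min(1,\max(0,\ell\chi-1)),
\]
and apply (\ref{apriori}) to $\psi_{\ell}\zeta u$. For fixed $\delta>0$, the gradients
$\nabla(\psi_{\ell}\zeta)$ converge boundedly almost everywhere to $\nabla\zeta$ as
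$\ell\to\infty$. Hence
\[
\int G'\zeta^{2}|u|^{2}e^{-\Phi}\ \leq\ 2C_{0}\big(\|Du\|^{2}+\|D^{*}u\|^{2}\big)
+C\int|\nabla\zeta|^{2}|u|^{2}e^{-\Phi}\ <\ \infty.
\]
The gradient $\nabla\zeta$ vanishes where $\chi>\delta$, and
$|\nabla\zeta|\leq C\zeta/\chi$. Since $\chi^{2}G'\to\infty$ at the boundary, the last
term is at most half the left-hand side for small $\delta$. Letting $\delta\to0$ proves
(\ref{maximal}).

Let $T$ be the maximal realization of $D$ in $L^{2}(e^{-\Phi})$ with values in the
degree of $f$. For $u$ in the domain of the Hilbert space adjoint $T^{*}$, let $u_{1}$
be its orthogonal projection onto the $D$-closed forms. Then $u-u_{1}$ is orthogonal to
the range of $T$, so $T^{*}u=T^{*}u_{1}=D^{*}u_{1}$. By (\ref{maximal}),
\[
|(f,u)|=|(f,u_{1})|\leq2(C_{0}/\tau)^{1/2}\|f\|\,\|T^{*}u\|.
\]
The Riesz Theorem gives $v$ with $Tv=f$ and $\|v\|\leq2(C_{0}/\tau)^{1/2}\|f\|$.
Finally, $\Phi\geq\tau\varphi$, with equality on $U_{R'}$. \proofbox

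\subsection{Smooth Solutions}

The operator $D$ need not be elliptic, so $v$ need not be smooth. We use an iteration
of Nash--Moser type, in which the weight increases at each step. Large weights were
used for a similar purpose by Kohn \cite{kohn}.

Let $f$ be smooth, closed and of positive degree. Shrink $R_{0}$ so that $f$ is defined
near the closure of $U_{R_{0}}$. For $\nu\geq0$, put
\[
s_{\nu}=2^{-\nu}R_{0}/8,\qquad R_{\nu+1}=R_{\nu}-2s_{\nu},\qquad
\tau_{\nu}=\tau_{0}+\nu.
\]
Then $R_{\nu}$ decreases to $R_{0}/2$. Fix $\rho\in C_{c}^{\infty}(U_{1})$ with
$\rho\geq0$ and $\int\rho=1$. Let $S_{\nu}$ be convolution with
$\rho_{\nu}(x)=s_{\nu}^{-m}\rho(x/s_{\nu})$.

Start with $f_{0}=f$. Given the closed form $f_{\nu}$ on $U_{R_{\nu}}$, solve
$Dv_{\nu}=f_{\nu}$ by Lemma~\ref{l2}, with $\tau=\tau_{\nu}$, $R=R_{\nu}$ and
$R'=R_{\nu}-s_{\nu}$. On $U_{R_{\nu+1}}$, define the smooth closed form
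\begin{equation}
f_{\nu+1}:=f_{\nu}-DS_{\nu}v_{\nu}=(1-S_{\nu})f_{\nu}+[S_{\nu},D]v_{\nu}.
\label{iteration}
\end{equation}
We estimate the finite quantities
\[
m_{\nu,k}:=s_{\nu}^{k}\max_{|\alpha|=k}
\|\partial^{\alpha}f_{\nu}\|_{\tau_{\nu},R_{\nu}}.
\]

The products $\tau_{\nu}s_{\nu}$ are bounded. So translations of length at most
$s_{\nu}$ change the weight $e^{-\tau_{\nu}\varphi}$ by a uniformly bounded factor.
Passing from $\tau_{\nu}$ to $\tau_{\nu+1}$ only decreases the weight. Hence, for any
smooth $g$,
\[
\|(1-S_{\nu})g\|_{\tau_{\nu+1},R_{\nu+1}}\ \leq\
C\min\Big(\|g\|_{\tau_{\nu},R_{\nu}},\
s_{\nu}\max_{j}\|\partial_{j}g\|_{\tau_{\nu},R_{\nu}}\Big).
\]
We apply this to $g=\partial^{\alpha}f_{\nu}$.

For a term $a(x)\partial_{j}$ of $D$, the commutator $[S_{\nu},a\partial_{j}]$ has the
kernel
\[
\big(a(y)-a(x)\big)(\partial_{j}\rho_{\nu})(x-y)-(\partial_{j}a)(y)\,\rho_{\nu}(x-y).
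\]
It is supported in $|x-y|\leq s_{\nu}$, and its $x$-derivatives of order $k$ are
bounded by $C_{k}s_{\nu}^{-m-k}$. The same holds for the kernel of $[S_{\nu},M]$. From
(\ref{iteration}), Lemma~\ref{l2} and $s_{\nu+1}=s_{\nu}/2$, we obtain
\begin{equation}
m_{\nu+1,k}\ \leq\ C\min\big(m_{\nu,k+1},\,2^{-k}m_{\nu,k}\big)
+C_{k}\tau_{\nu}^{-1/2}m_{\nu,0}.
\label{recursion}
\end{equation}
Here $C$ is independent of $k$ and $\nu$, and $C_{k}$ is independent of $\nu$.

Fix an integer $\ell\geq1$, and put $\sigma_{\nu}=\sum_{k=0}^{\ell}2^{\ell k}m_{\nu,k}$.
In (\ref{recursion}), use the first entry of the minimum for $k<\ell$ and the second
for $k=\ell$. This gives
\[
\sigma_{\nu+1}\ \leq\ \big(2C\,2^{-\ell}+C'_{\ell}\,\tau_{\nu}^{-1/2}\big)\sigma_{\nu}.
\]
Since $\tau_{\nu}\to\infty$ and $\ell$ is arbitrary, $m_{\nu,0}=O(\delta^{\nu})$ for
every $\delta>0$.

In the unweighted $L^{2}$ norm on $U_{R_{0}/2}$, we therefore have
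\[
\|f_{\nu}\|_{L^{2}}\leq e^{\tau_{\nu}R_{0}^{2}}\,m_{\nu,0}\to0,\qquad
\|\partial^{\alpha}S_{\nu}v_{\nu}\|_{L^{2}}\leq
C_{\alpha}\,2^{\nu|\alpha|}\,e^{\tau_{\nu}R_{0}^{2}}\,m_{\nu,0}.
\]
The last bound is summable over $\nu$ for every $\alpha$. Thus
$u=\sum_{\nu}S_{\nu}v_{\nu}$ converges in every Sobolev space on $U_{R_{0}/2}$, and is
smooth. By (\ref{iteration}), $Du=f$. This proves Proposition~\ref{analytic}, and with
it Lemma~\ref{poincare}. \proofbox

\end{document}
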